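# PHASES OF SUPER YANG-MILLS NEAR THE HALF-BPS POINT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the N-dependent boundary between the confined and unconfined phases of weakly coupled $\mathcal N=4$ super Yang-Mills on a three-sphere, near the critical value of one R-charge chemical potential. The result holds to all orders in $\lambda/T$ and includes the back-reaction of the thermal gas. At finite $N$ the boundary does not reach zero temperature. At infinite $N$ the transition is first order for small $\lambda/T$, but continuous for large $\lambda/T$.

## 1. Confinement at Finite R-Charge

Large $N$ super Yang-Mills on $S^3$ has a confined and an unconfined phase, separated at strong coupling by the Hawking-Page transition [1]. Berman and Parikh estimated how the boundary depends on $N$ by comparing a black hole with a gas of radiation [2]. Parikh's review lists what the estimate leaves out, including the back-reaction of the gas and a statistical treatment of it, and suggests adding R-charge. We shall obtain an N-dependent boundary with all three ingredients, directly from the gauge theory. The price is that we work at weak coupling and near-critical chemical potential, rather than in the regime of [2].

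At strong coupling, the leading string correction [3] and the role of localized black holes [4] are known. The free theory has a weakly first order transition at its Hagedorn temperature [5], which is rounded at finite $N$ [6]. Interactions can make such a transition either first or second order, and the question is normally decided at three loops [7].

With a chemical potential $\mu$ for one R-charge, the free planar transition line ends at $T=0$, $\mu=1$, in units of the radius of the sphere [8]. The interacting Hagedorn temperature follows from spin chains and integrability [9], but it only marks where the confined phase becomes unstable. Closest to our problem, Hollowood, Kumar, Naqvi and Wild computed a one-loop potential for commuting eigenvalues near $\mu=1$ [10]. They left aside the effect of interactions on the transition line.

We take the gauge group to be $U(N)$, with $\lambda=g_{\rm YM}^2N$, and study $\mathcal Z={\rm Tr}\,e^{-\beta(\Delta-\mu J)}$. Define

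$$
\delta=\beta(1-\mu),\qquad y=16e^{-\beta},\qquad \kappa=\frac{\beta\lambda}{8\pi^2},\qquad t=\frac y\delta,\qquad \tau=N\delta,\qquad Y=Ny. \tag{1}
$$

We send $T\to0$ at fixed $\kappa$ and $t$, so that $\lambda$ and $\delta$ also vanish. In the planar limit, $N$ goes to infinity first. To see the dependence on $N$, we instead let $N$ grow at fixed $\tau$. The action is then of order $N$, so the transition is still sharp.

Sections 2 to 4 reduce $\mathcal Z$ to a variational problem, at the level of rigor usual in large $N$ field theory. Section 5 extracts the phase boundary without further approximation.

## 2. A Gas of Impurities

Every letter of the theory has a non-negative integer value of $\Delta-J$. Only the scalar $Z$ has $\Delta-J=0$. Sixteen letters have $\Delta-J=1$: four scalars, the four derivatives $D_\nu Z$, and eight fermions. We call these impurities.

The one-loop dilatation operator acts on a pair of letters in the module $V_j$ as $\lambda/4\pi^2$ times the $j$th harmonic number [11]. For $j\ge2$ all states of $V_j$ have $\Delta-J\ge2$. A pair made of $Z$ and an impurity therefore lies in $V_0$ if symmetric and in $V_1$ if antisymmetric. Let $a^\dagger$ and $b_I^\dagger$ create $Z$ and the impurities. On singlets, for any $N$,

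$$
\beta(\Delta-\mu J)=\delta\,{\rm tr}\,a^\dagger a+\beta\,{\rm tr}\,b_I^\dagger b_I+\frac\kappa N:\!{\rm tr}\,[a^\dagger,b_I^\dagger][b_I,a]\!:+\cdots. \tag{2}
$$

Integrating out the impurities gives an action of order $N^2e^{-\beta}$. Their quantum statistics, their direct interactions and the heavier letters all enter at order $N^2e^{-2\beta}$. Their R-charges give relative corrections of order $\delta$. Higher loops give relative corrections of order $\beta\lambda^2\sim\kappa\lambda$. All these effects vanish in our limit.

An impurity has a fundamental and an antifundamental index, which we call its ends. Let $A$ and $\tilde A$ denote the matrix $a/\sqrt N$ acting on the two ends. On one impurity, the last term of Eq. (2) is $\kappa(A-\tilde A)^\dagger(A-\tilde A)$. Imposing Gauss's law with a holonomy $U$, we have

$$
\mathcal Z=\int dU\;{\rm Tr}_a\!\left[\hat U\,e^{-\delta\,{\rm tr}\,a^\dagger a}\,\mathcal T e^{y\mathcal W}\right],\qquad
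\mathcal W={\rm tr}_{\rm adj}\!\left[U\,\mathcal Te^{-\kappa\int_0^1ds\,(A-\tilde A)^\dagger(A-\tilde A)}\right]. \tag{3}
$$

Here $\hat U$ acts on the Fock space of $a$, and $\mathcal T$ orders in the Euclidean time $s$. Expanded in $\kappa$, the impurity loop $\mathcal W$ is a sum of products ${\rm tr}(Uw)\,{\rm tr}(U^\dagger\tilde w)$, where $w$ is a word in $A,A^\dagger$ and $\tilde w$ is a word in $\tilde A,\tilde A^\dagger$.

## 3. The Planar Diagrams

Let $u(\alpha)/2\pi$ be the eigenvalue density of $U$. Angle brackets will denote averages over $\alpha$, so that $\langle u\rangle=1$ and $\rho_m={\rm tr}\,U^m/N=\langle e^{im\alpha}u\rangle$. The Haar measure and the oscillator $a$ contribute the action [5]

$$
N^2\sum_{m\ge1}\frac{1-e^{-m\delta}}{m}|\rho_m|^2\;\to\;\tfrac12N^2\delta\,\langle(u-1)^2\rangle. \tag{4}
$$

Diagrams with several impurity loops are of order $y^2$, and they are not enhanced by powers of $1/\delta$. Each loop emits as many $Z$ quanta as it absorbs, so every propagator lies on a directed cycle. Its winding number is then bounded in terms of the winding numbers of the faces. We therefore need only the average of $\mathcal W$, in which the two traces factorize.

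We claim that every word with $p$ letters $A$ and $p$ letters $A^\dagger$ has the same planar average as $\delta\to0$, whatever its ordering:

$$
\frac1N\,\overline{{\rm tr}(Uw)}=\frac{\langle e^{i\alpha}u^{p+1}\rangle}{p+1}. \tag{5}
$$

We call such words balanced. Unbalanced words average to zero.

To prove Eq. (5), write $w$ around a disc. A planar contraction is a set of $p$ non-crossing chords, which cut the disc into $p+1$ faces. A face with winding number $m$ contributes $\rho_m$. The windings add up to one because of the explicit $U$.

The Bose factor of a contraction $A^\dagger\cdots A$ gives the enclosed faces a total winding $m\ge1$. That of a contraction $A\cdots A^\dagger$ gives them $m\le0$. In both cases the weight $e^{-\delta|m|}$ tends to one. So there is a single rule: the side of each chord that runs from its $A^\dagger$ forward to its $A$ must have total winding at least one.

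Fix integers $m_0,\dots,m_p$ with sum one, and set $\nu_i=m_i-1/(p+1)$. The $\nu_i$ add up to zero, and no proper nonempty subset of them does. The rule now says that the specified side of each chord has positive total $\nu$. Count the allowed diagrams whose faces are labelled by $0,\dots,p$. Equation (5) follows if this count is $p!$, since there are $(p+1)!$ labellings and $\sum\rho_{m_0}\cdots\rho_{m_p}=\langle e^{i\alpha}u^{p+1}\rangle$.

We show by induction that the count is $p!$ for all generic real $\nu_i$ with zero sum. (Similar counts occur for weighted plane trees [12].) The case $p=0$ is trivial. As the $\nu_i$ vary, the count can change only when the sum over some subset $I$ passes through zero. The diagrams affected are those with a chord separating $I$ from its complement.

On the wall, the two sides of this chord are smaller instances of the same problem, so they can be filled in $(|I|-1)!\,(p-|I|)!$ ways. On one side of the wall, the chord may sit at any cyclic occurrence of $A^\dagger w'A$ in $w$, with $w'$ balanced and of length $2|I|-2$. On the other side, it may sit at any occurrence of $Aw'A^\dagger$.

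These occurrences are equal in number. Slide a window of length $2|I|-1$ once around the disc, and record the excess of $A^\dagger$ over $A$ inside it. The excess is odd and changes in steps of $0$ or $\pm2$. The two kinds of occurrence are exactly its steps from $+1$ to $-1$ and from $-1$ to $+1$. Hence the count is independent of the $\nu_i$.

Finally, take $\nu_0>0$ and all other $\nu_i<0$. The only allowed diagram matches the letters cyclically as brackets, with $A$ opening and $A^\dagger$ closing, and has face $0$ outermost. The remaining faces can be labelled in $p!$ ways. This proves Eq. (5).

Equation (5) says that $A$ may be replaced by a complex number $z$, integrated against $m(z)\,d^2z/\pi$, where

$$
m(z)=\langle e^{i\alpha}\,n(z,\alpha)\rangle,\qquad n(z,\alpha)=\theta\big(u(\alpha)-|z|^2\big). \tag{6}
$$

The other end gives the complex conjugate. Time ordering has become irrelevant, and the series in $\kappa$ sums to $\overline{\mathcal W}=N^2\Phi$, with

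$$
\Phi=(m,Km)=\int\frac{d^2z}\pi\frac{d^2z'}\pi\,\bar m(z)\,K(z,z')\,m(z'),\qquad K=e^{-\kappa|z-z'|^2}. \tag{7}
$$

Thus, to all orders in $\kappa$,

$$
\ln\mathcal Z=-N^2\delta\,\min_u\mathcal E,\qquad \mathcal E=\tfrac12\langle(u-1)^2\rangle-t\,\Phi. \tag{8}
$$

The $z$ plane is the phase space of the half-BPS fermions [13], and $K$ is the Boltzmann weight of a string bit stretched across it [14]. The region $|z|^2<u(\alpha)$ is of the kind found by Dutta and Gopakumar in unitary matrix models [15].

## 4. A Hot Fermi Sea

At fixed $\tau$ the planar expansion fails, because the temperature of the half-BPS fermions is comparable to their Fermi energy. For the fermions alone this regime is well known [16]. To include the impurities, we first replace $y\mathcal W$ in Eq. (3) by sources

$$
{\rm tr}(UW_+)+{\rm tr}(U^\dagger W_-),
$$

where $W_\pm$ are combinations of words with coefficients of order one. Call the resulting generating function $\mathcal G$. It describes the oscillator coupled to a gas of unpaired ends.

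Write $A=M+iP$ with $M$ and $P$ Hermitian, and diagonalize $M$. Its eigenvalues $x_i$ become fermions with $\hbar=1/2N$, and [17]

$$
\delta\,{\rm tr}\,a^\dagger a=\tau\sum_i(p_i^2+x_i^2)+\frac{\tau}{4N^2}\sum_{i\ne j}\frac{G_{ij}G_{ji}}{(x_i-x_j)^2}-\frac{N\tau}2, \tag{9}
$$

where $G_{ij}$ is the total color generator of the ends. Each end sits on an eigenvalue. Acting on that end, $M$ is the position of the eigenvalue, and $P$ is its momentum plus hopping terms of size $1/(N|x_i-x_j|)$. The hopping terms are off-diagonal, so at least two are needed to contribute to a trace.

The number of ends per eigenvalue is of order one. With distances measured in units of $1/N$, we therefore have a one-dimensional gas whose temperature and inverse-square interactions do not depend on $N$. Its translation invariance is broken only over distances of order $N$ spacings. At leading order, $\ln\mathcal G$ is then the integral over $x$ of the pressure of a homogeneous gas, in which $M$ is replaced by the number $x$. This is the usual Thomas-Fermi limit, with $1/N$ as its small parameter. We do not give a rigorous bound on its error, but we test the outcome below.

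The homogeneous gas can be solved exactly. On a circle of length $L$, the matrix $M$ becomes the phase of a unitary matrix, whose Hilbert space is $\bigoplus_RR\otimes\bar R$. A representation $R$ is a set of occupied fermion levels $\ell$, with momenta $p=\pi\ell/NL$, and ${\rm tr}\,P^2$ becomes $\sum p^2$.

Couple the fundamental ends to $R$ one at a time. Each adds a box to the Young diagram, which raises one fermion by one level. On that end, $P$ is represented by the Jucys-Murphy operator [18]. Other ways of putting $P$ on the circle differ by hopping amplitudes of size $1/NL$, a finite-size effect. The eigenvalue of this operator is the content of the box, which measures the momentum of the raised fermion.

These operators commute with each other and with ${\rm tr}\,P^2$. Once again, therefore, a word reduces to a function of $z=x+ip$. The antifundamental ends couple to $\bar R$ in the same way, and a singlet is a pair of sequences of boxes ending on the same diagram.

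Let $S$ be the one-particle shift $\ell\to\ell+1$. The fundamental ends are summed by the exponential of the one-body operator $SW_+$, and the antifundamental ends by that of $W_-S^\dagger$. With fugacity $e^\eta$ for the fermions, the trace is

$$
\det\left(1+e^{\eta-\tau(x^2+p^2)}\,e^{W_-S^\dagger}e^{SW_+}\right). \tag{10}
$$

Since $[p,S]=O(1/N)$, we may replace $S$ by $e^{i\alpha}$ and average over $\alpha$. Integrating the pressure over $x$ gives

$$
\frac{\ln\mathcal G}N=\frac\tau2-\eta+\int d\Gamma\,\ln\left(1+e^{\eta-\tau|z|^2+W_+e^{i\alpha}+W_-e^{-i\alpha}}\right),\qquad d\Gamma=\frac{d^2z}{\pi}\frac{d\alpha}{2\pi}, \tag{11}
$$

with $\eta$ at its stationary value.

It remains to pair up the ends. The kernel $K$ is positive definite, so this is done by averaging over a Gaussian field $W=W_+=\bar W_-$ with covariance $yK$. Its weight is $\exp[-N(W,K^{-1}W)/Y]$, and Laplace's method applies. We use

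$$
\ln(1+e^\xi)=\max_{0\le n\le1}\,[\,n\xi-n\ln n-(1-n)\ln(1-n)\,]
$$

and maximize over $W$, which sets $W=YK\bar m$. The result is

$$
\ln\mathcal Z=N\left(\frac\tau2-\min_n\mathcal F\right)+o(N),
$$

$$
\mathcal F=\int d\Gamma\left[\tau|z|^2n+n\ln n+(1-n)\ln(1-n)\right]-Y\,\Phi. \tag{12}
$$

Here $n(z,\alpha)$ is any function with $0\le n\le1$ and $\int d\Gamma\,n=1$. The term $\Phi$ is given by Eq. (7), with $m=\langle e^{i\alpha}n\rangle$. The Polyakov loop is $\rho_1=\int m\,d^2z/\pi$, and the number of impurities is $NY\Phi$.

The last term of Eq. (12) is the low-temperature form of the eigenvalue potential of [10]. The entropy and the exclusion principle, which are absent there, are what produce a phase boundary.

There are three checks on Eq. (12).

First, at $\kappa=0$ the Thomas-Fermi step can be avoided. The Fock space of $a$ is itself $\bigoplus R\otimes\bar R$, with levels $\ell\ge0$ of energy $\delta\ell$. The determinant formula is then exact, and it gives Eq. (11) with $|z|^2=\ell/N$.

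Second, as $\tau\to\infty$ the entropy drops out. On the configurations (6), $\mathcal F/\tau-\frac12$ becomes the functional $\mathcal E$. This agrees with the independent sum of planar diagrams at every order in $\kappa$.

Third, we can test modes without rotational symmetry. At large $\tau$, Gaussian fluctuations of $W$ about zero involve only the unit circle, on which $K$ has eigenvalues $k_l=e^{-2\kappa}I_l(2\kappa)$. They contribute $-\sum_{l\in\mathbb Z}\ln(1-tk_l)$ to $\ln\mathcal Z$. On the other hand, a single trace of length $J$ carrying $q$ dilute magnons of zero total momentum has weight

$$
e^{-\delta J}\,\frac{y^q}{q!}\,J^{q-1}\sum_lk_l^{\,q}.
$$

Summing over $J$ gives $\sum_l(tk_l)^q/q$, and summing over $q$ gives the same logarithm.

## 5. The Phase Boundary

Write $h=|z|^2$. The confined phase is the Fermi distribution

$$
n_0=\frac1{1+e^{\tau h-\eta_0}},\qquad e^{\eta_0}=e^\tau-1,\qquad \mathcal F[n_0]=\int_0^1ds\,\ln(e^{\tau s}-1). \tag{13}
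$$

For any other $n$ we have $\mathcal F[n]-\mathcal F[n_0]=D-Y\Phi$, where

$$
D=\int d\Gamma\left[n\ln\frac n{n_0}+(1-n)\ln\frac{1-n}{1-n_0}\right].
$$

The theory therefore deconfines on the curve

$$
\boxed{\;16N\,e^{-1/T}=Y_c\!\left(\frac{N(1-\mu)}T,\ \frac{\lambda}{8\pi^2T}\right),\qquad Y_c(\tau,\kappa)=\inf_n\frac{D}{\Phi}\;} \tag{14}
$$

This is our N-dependent phase boundary.

For a small perturbation $n=n_0+2\,{\rm Re}(me^{-i\alpha})$, one finds $D=(m,m/\chi)$ with $\chi=n_0(1-n_0)$. The confined phase thus becomes locally unstable at the Hagedorn value

$$
Y_H=\big\|\sqrt\chi\,K\sqrt\chi\,\big\|^{-1}\ge Y_c. \tag{15}
$$

Because $K(z,z)=1$, the mean field of a minimizer obeys $|W|\le Y\sqrt\Phi$ everywhere. A branch on which $\Phi\to0$ therefore tends to a solution of the linearized equation, which requires $Y\ge Y_H$. So the transition is first order whenever $Y_c<Y_H$. The same argument applies in the planar limit.

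### The free theory

At $\kappa=0$ we have $\Phi=|\rho_1|^2$, and we may take $\rho_1\ge0$. Integrating a stationary $n$ over $h$ gives

$$
u(\alpha)=\frac1\tau\ln\left(1+e^{\eta+2Y\rho_1\cos\alpha}\right).
$$

Let $g(u)=(1-e^{-\tau u})/\tau$. An integration by parts turns $\rho_1=\langle u\cos\alpha\rangle$ into

$$
\rho_1=Y\rho_1\,\langle2\sin^2\!\alpha\;g(u)\rangle. \tag{16}
$$

The function $g$ is increasing and strictly concave. Also $\langle u\cos2\alpha\rangle\ge0$, because $u$ is a convex function $f$ of $\cos\alpha$ and $\langle f\cos2\alpha\rangle=\frac13\langle f''\sin^4\alpha\rangle$. If $\rho_1>0$, Jensen's inequality then gives

$$
1<Y\,g\big(1-\langle u\cos2\alpha\rangle\big)\le Yg(1).
$$

But $g(1)=\int\chi\,dh=1/Y_H$. No unconfined solution exists at or below $Y_H$, so the transition is continuous and $Y_c=\tau/(1-e^{-\tau})$. Solving for $N$,

$$
N=-\frac{T}{1-\mu}\,\ln\left(1-\frac{1-\mu}{16\,T}\,e^{1/T}\right). \tag{17}
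$$

As $N\to\infty$ we recover the planar line $1-\mu=16Te^{-1/T}$ of [8]. At finite $N$ the line ends instead at $T=1/\ln(16N)$.

### The lowest transition temperature

Now let $\kappa>0$. Pinsker's inequality and Parseval's identity give

$$
D\ge2\int d\Gamma\,(n-n_0)^2\ge4\,(m,m).
$$

Since $\int K\,d^2z'/\pi=1/\kappa$, we also have $\Phi\le(m,m)/\kappa$. Hence $Y_c\ge4\kappa$ for every $\tau$. In other words, deconfinement requires

$$
N\ge\frac{\lambda}{32\pi^2}\,\frac{e^{1/T}}T,\qquad\text{or equivalently}\qquad T\,e^{-1/T}\ge\frac{g_{\rm YM}^2}{32\pi^2}. \tag{18}
$$

This bound is sharp. For $\tau>\ln2$ there is a circle on which $n_0=\frac12$ and $\chi=\frac14$. Take a smooth trial function in Eq. (15), supported close to this circle. As $\kappa\to\infty$, $\kappa K$ tends to the identity on it, so $Y_H/\kappa\to4$. Thus $Y_c/4\kappa\to1$. At large $\kappa$ and any fixed $\tau>\ln2$, the phase boundary is Eq. (18) with equality, and it does not depend on $\mu$.

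Still closer to $\mu=1$, the transition is first order for any fixed $\kappa>0$. Since $\chi\le n_0\le\tau$, we have $Y_H\ge\kappa/\tau$. Now take $n=1$ for $h<2$ and $|\alpha|<\pi/2$, and $n=0$ elsewhere. This has $D\le\tau+1-\ln\tau$, while $\Phi>0$ is independent of $\tau$. So $Y_c<Y_H$ for small $\tau$.

### Infinite N, small κ

In the planar limit $n_0=\theta(1-h)$, and

$$
\mathcal E=C-t\Phi,\qquad C=\int d\Gamma\,|h-1|\,|n-n_0|. \tag{19}
$$

This form extends Eq. (8) to arbitrary $n$. The average of $K$ over the relative angle of $z$ and $z'$ is

$$
k(h,h')=e^{-\kappa(h+h')}I_0\big(2\kappa\sqrt{hh'}\big),\qquad k(1,1)=k_0.
$$

Take $u=1+2\rho\cos\alpha+2\sigma\cos2\alpha$ with $\sigma=O(\rho^2)$. For smooth $f$,

$$
\Big\langle e^{i\alpha}\!\int_0^uf\,dh\Big\rangle=f(1)\rho+f'(1)\rho\sigma+\tfrac12f''(1)\rho^3+O(\rho^5).
$$

It follows that

$$
\mathcal E=\rho^2+\sigma^2-t\left(k_0\rho^2+2k'\rho^2\sigma+k''\rho^4\right)+O(\rho^6), \tag{20}
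$$

where primes denote $h$ derivatives at $h=h'=1$. The instability is at $t_H=1/k_0$, the Hagedorn condition for dilute magnons.

Let $r=I_1(2\kappa)/I_0(2\kappa)$. Bessel's equation gives $k'/k_0=-\kappa(1-r)$ and $k''/k_0=2\kappa^2(1-r)-\kappa r$. Setting $t=t_H$ and minimizing over $\sigma$, we find

$$
\mathcal E=-B\rho^4+O(\rho^6),\qquad B=\kappa\left[\kappa(1-r)(3-r)-r\right]. \tag{21}
$$

Thus $B\approx2\kappa^2$ at small $\kappa$, and $B\approx-\kappa/2$ at large $\kappa$.

The sign of $B$ changes only once. Put $x=2\kappa$ and $\Omega=x/r\ge2$, so that $B>0$ exactly when $(\Omega-x)(3-r)>2$. Since $r$ increases, it is enough to show that $\Omega'<1$. We have $\Omega'(0)=0$ and

$$
x\Omega'=x^2+2\Omega-\Omega^2.
$$

At a first point where $\Omega'=1$, this gives $(\Omega-1)^2=x^2-x+1$, so $\Omega>x+\frac12$. Differentiating then gives $x\Omega''=2x+1-2\Omega<0$. That is impossible if $\Omega'$ reaches one from below.

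With $I_1(2)/I_0(2)=0.69777$ we get $B(1)=-0.0020$ and $B'(1)=-0.49$, so the zero lies at $\kappa_*\approx0.996$. For $0<\kappa<\kappa_*$ the action is already negative at $t_H$. **In this range the planar transition is first order and occurs strictly below the Hagedorn temperature.**

### Infinite N, large κ

A negative $B$ does not exclude a jump to some distant configuration. To rule that out, we now show that for all sufficiently large $\kappa$,

$$
\Phi<k_0\,C\qquad\text{for every }n\ne n_0. \tag{22}
$$

No symmetry of $n$ is assumed.

Set $v=h-1$, $\gamma=\kappa(1-r)$ and $\xi(h)=v+\gamma v^2$. At large $\kappa$ we have $\gamma\to\frac14$, so $\xi$ is increasing for $h\ge0$. The key estimate is

$$
\int_{|\xi(h')|\le|\xi(h)|}k(h,h')\,dh'<2k_0|v|\qquad(v\ne0). \tag{23}
$$

The left side is less than $\int_0^\infty k\,dh'=1/\kappa$, which settles the case $|v|\ge1/(2\kappa k_0)$. Since $k_0\sim(4\pi\kappa)^{-1/2}$, only $|v|\le2/\sqrt\kappa$ remains. There we write

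$$
\frac{k(h,h')}{k_0}=e^{-\kappa(\sqrt h-\sqrt{h'})^2}\,j,\qquad j=1-\gamma(v+v')+O(v^2+v'^2).
$$

Here $j$ is the ratio of the values of $e^{-x}I_0(x)$ at $x=2\kappa\sqrt{hh'}$ and at $x=2\kappa$. The remainder is uniform in $\kappa$, because $\ln(e^{-x}I_0)$ has bounded first and second derivatives with respect to $\ln x$.

The range of $v'$ in Eq. (23) has endpoints $v$ and $-v-2\gamma v^2+O(v^3)$. Its length is $2|v|\,(1+\gamma v+O(v^2))$, and the mean of $j$ over it is $1-\gamma v+O(v^2)$. The terms linear in $v$ cancel, leaving

$$
\int j\,dh'=2|v|\,\big(1+O(v^2)\big).
$$

Since $\kappa v^2\le4$, the Gaussian factor reduces this integral by a fraction of at least $c\kappa v^2$, for an absolute constant $c>0$. At large $\kappa$ this outweighs the $O(v^2)$ term, and Eq. (23) follows.

Now let $X$ be any set of positive, finite area in the plane. In the double integral over $X\times X$, assign each pair of points to the one with larger $|\xi|$. Equation (23) gives

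$$
(1_X,K1_X)<4k_0\int_X\frac{d^2z}\pi\,|h-1|. \tag{24}
$$

For a general $n$, define $d(z)=\langle|n-n_0|\rangle$ and $X_\vartheta=\{z:\pi d(z)>\vartheta\}$. At each $z$, the difference $n-n_0$ has a fixed sign and modulus at most one. Its first Fourier coefficient is therefore largest when it fills an interval in $\alpha$. This gives

$$
|m(z)|\le\frac{\sin\pi d}{\pi}\le\frac1\pi\int_0^{\pi/2}d\vartheta\,\cos\vartheta\;1_{X_\vartheta}(z).
$$

The kernel $K$ is positive both pointwise and as an operator. The triangle and Cauchy-Schwarz inequalities, followed by Eq. (24), then yield

$$
\Phi\le\frac1{4\pi}\int_0^{\pi/2}\!d\vartheta\,(1_{X_\vartheta},K1_{X_\vartheta})<k_0\int\frac{d^2z}\pi\,|h-1|\,d(z)=k_0C.
$$

This proves Eq. (22).

The confined state is therefore the unique minimum up to and including $t=t_H$, and it is unstable beyond. On configurations with bounded $C$, the functional $\Phi$ is weakly continuous and $C$ is weakly lower semicontinuous. So the minimizers tend to $n_0$, and $\Phi\to0$, as $t$ decreases to $t_H$. **At large $\kappa$ the planar transition is continuous and occurs exactly at the Hagedorn temperature.**

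## 6. Conclusion and Outlook

Near the half-BPS point, the phase boundary of weakly coupled super Yang-Mills is the curve (14). It takes the explicit form (17) in the free theory and saturates the bound (18) at large $\lambda/T$.

In the planar theory at small $\lambda$, the parameter $\kappa$ grows as one follows the transition line towards $\mu=1$. The line therefore changes its order, at a temperature of order $\lambda/8\pi^2$. This happens exponentially close to $\mu=1$, and the leading term $B\approx2\kappa^2$ gives no sign of it. We know of no earlier derivation of a continuous deconfinement transition in this theory.

Several questions remain. We have not located the value of $\kappa$ at which the order changes, nor shown that it changes only once. The change need not occur at $\kappa_*$. It would also be good to have a rigorous error bound for the Thomas-Fermi step of Section 4, on which the finite $N$ results depend but the planar results do not.

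The most interesting question concerns finite $\lambda$. The exact magnon dispersion relation [14] suggests replacing $\kappa|z-z'|^2$ in Eq. (7) by

$$
\beta\left(\sqrt{1+\frac{\lambda}{4\pi^2}|z-z'|^2}-1\right).
$$

As $T\to0$ at any fixed $\lambda$, this gives back the Gaussian kernel with large $\kappa$. We have not derived the replacement. If it is correct, the transition is continuous close to $\mu=1$ even at strong coupling, where it would have to join the first order Hawking-Page line.
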